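\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On the Thomae formula for simply laced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\la{\lambda}
\def\ot{\otimes}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\ft{\mathfrak t}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\U{{\cal U}}
\def\re{{\rm Re}\,}
\def\tr{{\rm tr}\,}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We prove a Thomae formula for the Prym varieties attached to
simply laced root systems and commuting elements of their Weyl groups.
The formula of Bershadsky, Radul and Nakayashiki for $\Z_N$ curves
is the case of $A_{N-1}$ and a Coxeter element.
We decide which theta constants vanish and compute the absolute value
of the constant in the formula.
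We also prove a converse. Among all lattices with an automorphism which
give principally polarized Prym varieties, a formula of Thomae type holds
only for root lattices and elements of the Weyl group.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
For the $\Z_N$ curve $s^N=\prod_{i=1}^{Nm}(z-\la_i)$,
Bershadsky and Radul \cite{BR} found, and Nakayashiki \cite{N} proved,
the formula
\begin{equation}
\theta[e_\Lambda](0)^{2N}=C_\Lambda(\det A_0)^N
\prod_{i<j}(\la_i-\la_j)^{2Nq(k_i,k_j)+(N-1)(2N-1)/6}.
\label{BRN}
\end{equation}
Here $\Lambda$ divides the branch points into $N$ classes of $m$ points,
$k_i$ is the class of $\la_i$, and $A_0$ is the matrix of $A$ periods of the
holomorphic forms $z^{j-1}dz/s^k$.
The number $q(k,k')$ is the scalar product of the $k$-th and $k'$-th
cyclic shifts of $\rho/N$, where $\rho$ is the Weyl vector of $sl_N$.

The formula was extended to other cyclic coverings in \cite{EG,Ko,Ze},
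and to abelian coverings of ${\bf P}^1$ by Kopeliovich and Zemel \cite{KZ}.
The constant was computed for $N=3$ in \cite{MT} and for the singular
$\Z_N$ curves in \cite{EG}. Derivatives are treated for $N=3$ in \cite{EKZ},
and determinantal formulas for arbitrary curves are given in \cite{SB}.
The product formulas in these papers concern the Jacobian,
that is, the permutation representation of the covering group.
For Prym varieties there are formulas in special families,
see for example \cite{Nk}.

At the end of \cite{N} Nakayashiki observed that the partitions $\Lambda$
belong to the zero weight space of a tensor product for $sl_N$,
and he suggested that Thomae formulas should be described by Lie algebras.
In this paper we give such a description and obtain a formula for every
simply laced root system (Theorem \ref{Thomae} in section 5).
We lift the local monodromies of the covering from the Weyl group to
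elements $\exp(2\pi i\mu_j)$ of one maximal torus of the Lie group.
The formula reads
\[
\theta_\mu(0)=\kappa\,(\det A)^{1/2}
\prod_{i<j}(\la_i-\la_j)^{(\mu_i,\mu_j)+\nu_{ij}/2}
\qquad\hbox{if }\sum\mu_i=0,
\]
and $\theta_\mu(0)=0$ otherwise.
The $\theta_\mu$ span a full space of theta functions on a Prym variety,
and $\kappa$, $\nu_{ij}$ are explicit.
Type $A$ gives (\ref{BRN}) and formulas of the kind proved in \cite{KZ}.
Type $E_8$ gives, for instance, a Thomae formula for a principally polarized
variety isogenous to the primitive part of the Jacobian of a $\Z_{30}$ curve.

The Prym varieties are defined for other lattices too, so one may ask
whether root systems are needed.
For principal polarizations we answer this completely
(Theorem \ref{converse} in section 7).
The product formula holds if and only if the lattice is a root lattice
and the automorphism lies in its Weyl group.

Several ideas in the proof are due to others.
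The replacement of a branch point by an exponential of free fields goes back,
in type $A$, to \cite{BR,Kn}. Its Lie theoretic form is the comparison of two
realizations of the basic representation by Kac and Peterson \cite{KP}.
Correlation functions of twist fields were related to period matrices and
Prym varieties in \cite{Za,FS,GM}, and for type $D$ in \cite{BGM}.
Korotkin \cite{Kor} compared the theta and the elementary expressions of an
isomonodromic tau function with commuting monodromy.
As in \cite{N}, we use the variation of the period matrix and
no path integral. The free fields enter only through explicit algebraic
functions, and we prove directly that these are the Taylor coefficients
of theta functions.

Section 1 introduces the Prym varieties and their theta functions.
Section 2 treats the canonical differential and the variational formulas.
The correlation functions are defined in section 3 and identified with
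theta functions in section 4.
The Thomae formula is proved in section 5, and its constant is computed
in section 6. Section 7 contains the converse and section 8 the examples.

\section{Prym variety and theta function}
Let $G$ be a compact simply connected group with simple factors of type
$A$, $D$, $E$. Let $\g$ be its complexified Lie algebra, with the invariant
form for which roots have square length $2$.
We write $X\mapsto X^*$ for the antilinear map which is $-1$ on ${\rm Lie}\,G$.
Let $\h,\ft\subset\g$ be the Cartan subalgebras of two maximal tori,
and $\h_\R$, $\ft_\R$ the real spans of their roots.
We denote by $Q\subset P\subset\h_\R$ the root and weight lattices,
by $r$ their rank and by $W$ the Weyl group.
For a lattice, $\det$ means the Gram determinant.

We fix elements
\[
g_1,\dots,g_n\in\exp(2\pi i\ft_\R),\qquad g_1\cdots g_n=1,
\]
which normalize $\h$. They act on $\h$ by commuting elements $w_i\in W$,
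which generate a group $\Gamma$.
Take a basis $f_k$ of $\h$ with $(f_k,\bar f_l)=\delta_{kl}$ and
$w_jf_k=e^{2\pi i\sigma_{kj}}f_k$, $0\le\sigma_{kj}<1$. We set
\begin{gather*}
\Delta_i={1\over4}\sum_k\sigma_{ki}(1-\sigma_{ki}),\qquad
\nu_{ij}=\sum_k\sigma_{ki}\sigma_{kj},\qquad
Q_i=Q\cap(1-w_i)\h,\\
\Pi_j=\{\mu\in\ft_\R\mid \exp(2\pi i\mu)=g_j,\ |\mu|^2=2\Delta_j\},\qquad
\Pi=\Pi_1\times\cdots\times\Pi_n .
\end{gather*}
Since $w_i$ is a product of reflections, $(1-w_i)P\subset Q_i$.
We assume throughout that
\begin{equation}
Q_1+\cdots+Q_n=Q,\qquad \Pi\neq\emptyset.
\label{assume}
\end{equation}
This is automatic if no $w_i$ has the eigenvalue $1$ (Lemma \ref{top} below).
By (\ref{assume}), $\Gamma$ fixes no non-zero vector.
Hence it fixes only finitely many points of $\exp(2\pi i\h_\R)$,
and the $g_i$ have finite order.

Let $\la_1,\dots,\la_n\in\C$ be distinct and put
\[
\Sigma={\bf P}^1-\{\la_1,\dots,\la_n\},\qquad
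s_k=\prod_i(z-\la_i)^{\sigma_{ki}},\qquad
d_k=\sum_i\sigma_{ki}\in\Z_{>0}.
\]
The $s_k$ define a covering $C\to{\bf P}^1$ with group $\Gamma$.
By a {\em form} we mean an $\h$-valued meromorphic $1$-form on $C$
which is multiplied by $w_i^{-1}$ when $z$ goes round $\la_i$.
We often omit $dz$. A form is holomorphic at $\la_i$ if all exponents of
$z-\la_i$ in it exceed $-1$. The holomorphic forms have the basis
\[
\eta_{kj}=f_k{z^{j-1}dz\over s_k},\qquad 1\le k\le r,\quad 1\le j<d_k .
\]
Let $p$ be their number.

Join a point $z_0$ to the $\la_i$ by disjoint arcs $\ell_i$,
straight near their ends.
Let $D\subset\Sigma\cap\C$ be a simply connected domain containing
the arcs without the points $\la_i$. We fix branches of $\log(z-\la_j)$ on $D$,
and $\log(\la_i-\la_j)$ denotes the limit along $\ell_i$. Put
\[
Y=\{\beta\in Q_1\oplus\cdots\oplus Q_n\mid\textstyle\sum\beta_i=0\},
\qquad [\beta]=\sum\beta_i\ot\ell_i .
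\]

We regard $P$, $Q$, $\h_\R$ as local systems on $\Sigma$.
Let $H$ be the image of $H_1(\Sigma,P)$ in the locally finite homology
with coefficients in $\h_\R$.
Its span is $H_\R=(H_1(C,\R)\ot\h_\R)_\Gamma$.
So $H_\R$ has dimension $2p$, its intersection form is non-degenerate,
and Riemann's bilinear relations hold.
The loop along $\ell_i$ round $\la_i$ with coefficient $\xi$ is homologous to
$(1-w_i)\xi\ot\ell_i$. Hence $H$ and its dual lattice are
\[
H=\{[\beta]\mid\beta\in Y,\ \beta_i\in(1-w_i)P\}\ \subset\
H^*=\{[\beta]\mid\beta\in Y\}.
\]
To see the second equality, note that by Poincar\'e duality every integral
linear function on $H_1(\Sigma,P)$ is the intersection with some $[\beta]$,
$\beta_i\in Q$, $\sum\beta_i=0$. If it factors through $H$, it kills the small
closed loops round $\la_i$, which means $\beta_i\in Q_i$.
We set $d=[H^*:H]^{1/2}$.

Take a symplectic basis $\{A_a,B_a\}$ of $H_\R$. Define the normalized
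holomorphic forms $v_a$ and the matrices $\tau$, $A$ by
\[
\int_{A_a}v_b=2\pi i\delta_{ab},\qquad \int_{B_a}v_b=\tau_{ab},\qquad
A=\Big({1\over2\pi i}\int_{A_a}\eta_{kj}\Big).
\]
We identify $\gamma=\sum(l_aA_a+m_aB_a)$ with $2\pi il+m\tau\in\C^p$
and write $m=m(\gamma)$.
The {\em Prym variety} is $\C^p/H$ (compare \cite{Do}).
Its polarization is principal if $d=1$. The operators
\[
T_\gamma f(u)=e^{m(\gamma)\cdot(u+\gamma/2)}f(u+\gamma)
\]
satisfy $T_\gamma T_{\gamma'}=e^{\pi i\gamma\circ\gamma'}T_{\gamma+\gamma'}$,
where $\circ$ is the intersection form.
A {\em characteristic} is a map $\chi:H\to U(1)$ with
$\chi(\gamma)\chi(\gamma')=(-1)^{\gamma\circ\gamma'}\chi(\gamma+\gamma')$.
Let ${\cal T}_\chi$ be the space of entire functions with
$T_\gamma\theta=\chi(\gamma)\theta$ for $\gamma\in H$. It has the norm
\begin{equation}
\|\theta\|^2=\det(-\re\tau/\pi)^{1/2}\int_{\C^p/H}
|\theta(u)|^2e^{\re u\,(\re\tau)^{-1}\re u^t}du,
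\label{norm}
\end{equation}
where $du$ has total mass $1$.
We call the basis {\em normal} if $M=m(H^*)$ is a lattice of covolume $1$
in $\R^p$. Normal bases exist.
The following facts are classical, see \cite{BL}.

\begin{lem}\label{theta}
\begin{description}
\item[1.] $\dim{\cal T}_\chi=d$, and the $T_\gamma$, $\gamma\in H^*$, act on
${\cal T}_\chi$ unitarily and irreducibly.
\item[2.] If $H$ is spanned by the $B_a$ and multiples of the $A_a$, then
${\cal T}_\chi$ has an orthonormal basis of Riemann theta functions
$\theta[e_1],\dots,\theta[e_d]$ with real characteristics.
\item[3.] For a normal basis, each $\theta\in{\cal T}_\chi$ is a sum
$\sum c(m)\exp({1\over2}m\tau m^t+m\cdot u)$ over a coset of $M$
determined by $\chi$. The function $|c|^2$ is periodic with mean value
$\|\theta\|^2$, and $T_\gamma$ translates it by $m(\gamma)$.
\end{description}
\end{lem}

For $d=1$ we identify $\chi$ with the characteristic $e=e_1$.

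\section{Canonical symmetric differential}
Let $\Omega=\sum f_k\ot\bar f_k$ and define
\begin{align}
K(z,z')&=\sum_kf_k\ot\bar f_k\,
{\partial\over\partial z'}{s_k(z')\over s_k(z)(z-z')},
\label{K}\\
\omega(z,z')&=K(z,z')-\sum_av_a(z)\ot{1\over2\pi i}\int_{A_a}K(\cdot,z').
\label{omega}
\end{align}
In the variable $z$, $\omega$ is the unique form with zero $A$ periods
whose only singular part is $\Omega/(z-z')^2$.
By the bilinear relations it is symmetric and
\begin{equation}
\int_\gamma\omega(z,\cdot)=\sum_am_a(\gamma)v_a(z).
\label{Bperiod}
\end{equation}
We write $\omega^0=\omega-\Omega/(z-z')^2$, $\tr(x\ot y)=(x,y)$,
$\partial_i=\partial/\partial\la_i$ and
\[
{\cal D}=(\det A)^{1/2}\prod_{i<j}(\la_i-\la_j)^{\nu_{ij}/2}.
\]

\begin{prop}\label{variation}
For $\eta=v_a$ and for $\eta=\omega(\cdot,z'')$ we have
\[
\partial_i\eta(z)=\Res_{z'=\la_i}\big(\omega(z,z'),\eta(z')\big).
\]
Moreover
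\[
\partial_i\tau_{ab}=\Res_{z=\la_i}\big(v_a(z),v_b(z)\big),\qquad
\Res_{z=\la_i}\tr\omega^0(z,z)=-2\,\partial_i\log{\cal D}.
\]
\end{prop}

\noindent
Proof. Both sides of the first equation have zero $A$ periods and no pole
except at $\la_i$. Both become holomorphic at $\la_i$ when $\partial_z\eta$
is added. On the right this amounts to enlarging the contour so that it
encloses $z$. Hence they are equal.
Integration over $B_b$ gives the second equation.

Put $R\eta(z)=\Res_{z'=\la_i}(K(z,z'),\eta(z'))$.
The constant term of $\tr K$ on the diagonal is $-\sum_ks_k''/2s_k$.
So (\ref{omega}) gives
\[
\Res_{z=\la_i}\tr\omega^0(z,z)=-\sum_{j\ne i}{\nu_{ij}\over\la_i-\la_j}
-\sum_a{1\over2\pi i}\int_{A_a}Rv_a .
\]
The last sum is the trace of the map which sends a holomorphic form $\eta$
to the holomorphic form with the same $A$ periods as $R\eta$. We have
\[
\partial_i\eta_{kj}-R\eta_{kj}
=\sigma_{ki}\,{z^{j-1}-\la_i^{j-1}\over z-\la_i}\,{f_k\over s_k},
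\]
which is a combination of the $\eta_{kj'}$ with $j'<j$.
Therefore the trace equals $\partial_i\log\det A$. $\Box$

\section{Two realizations of the basic representation}
Let $V$ be the basic representation of the affine Lie algebra of $\g$.
It is a conformal vertex algebra generated by its weight one space $\g$,
and $G$ acts on it. We denote the field of $X\in V$ by $X(z)$.
For $X\in\g$ we write $X(z)=\sum X_mz^{-m-1}$, and $L_m$ are the
Virasoro operators.
With respect to either of $\h$ and $\ft$, $V$ is the vertex algebra of the
root lattice, with the same conformal vector \cite{FK,Kac}.
In both cases $\epsilon$ denotes the bimultiplicative sign with
$\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}$.

From $\h$ we get vectors $E^\beta$, $\beta\in Q$, such that $E^0$ is the vacuum and
\begin{equation}
\begin{gathered}
E^\beta(z)E^{\beta'}=\epsilon(\beta,\beta')z^{(\beta,\beta')}
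\big(E^{\beta+\beta'}+O(z)\big),\qquad
L_{-1}E^\beta=\beta_{-1}E^\beta,\\
h(z)E^\beta=(h,\beta)z^{-1}E^\beta+h_{-1}E^\beta+O(z)\qquad(h\in\h).
\end{gathered}
\label{ope}
\end{equation}

From $\ft$ we get $V=\bigoplus F_\alpha$, where $\alpha$ runs over the root
lattice of $\ft$ and $F_\mu$ is the Fock space with highest vector $e^\mu$.
Fix $\mu_j^0\in\Pi_j$ and put
\[
V_j=\bigoplus_{\exp(2\pi i\mu)=g_j}F_\mu .
\]
The usual vertex operators act on $V_j$, where $e^\alpha$ carries the sign
$\epsilon(\alpha,\mu-\mu^0_j)$ on $F_\mu$.
This is the basic representation with shifted modes.
It is an irreducible $g_j$-twisted $V$-module, so that
$X(e^{2\pi i}z)=(g_jX)(z)$.
It has a positive Hermitian form for which the $e^\mu$ are orthonormal and
$(X_m)^*=(X^*)_{-m}$ for $X\in\g$.

We need the action of the first realization on a twisted module.
The following formulas are due to Lepowsky and Kac--Peterson \cite{L,KP}.
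We use the conventions of \cite[\S4.2, \S4.3]{BK}.
The formulas hold for any even lattice, and they depend only on the action
$w=w_j$ of the twisting automorphism on $\h$.
If $h$ runs over an orthonormal basis of $\h_\R$, then
\begin{equation}
L_0=\Delta_j+\sum_h\Big({1\over2}h_0^2+\sum_{m>0}h_{-m}h_m\Big).
\label{L0}
\end{equation}
If $\beta=(1-w)\xi\in Q$ with $\xi\in(1-w)\h_\R$, then
\begin{gather}
E^\beta(z)=z^{-|\beta|^2/2}\,U_\beta
\exp\Big(\sum_{m>0}{\beta_{-m}\over m}z^m\Big)
\exp\Big(-\sum_{m>0}{\beta_m\over m}z^{-m}\Big),
\label{vertex}\\
U_\beta E^\alpha(z)U_\beta^{-1}=e^{2\pi i(\xi,\alpha)}E^\alpha(z)
\qquad(\alpha\in Q),
\label{comm}
\end{gather}
where $U_\beta$ is an invertible operator commuting with all $h_m$.

\begin{lem}\label{top}
Let $\U_j\subset V_j$ be the span of the $e^\mu$, $\mu\in\Pi_j$.
\begin{description}
\item[1.] $\U_j$ is the common kernel of the $h_m$ with $h\in\h$, $m\ge0$.
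It is non-zero if $1$ is not an eigenvalue of $w_j$.
\item[2.] For $\beta\in Q_j$, $U_\beta$ is a multiple of a unitary operator
on $\U_j$. It is a scalar on $\U_j$ if $\beta\in(1-w_j)P$.
\item[3.] If $(1-w_j)P=Q$, then $|\Pi_j|=1$.
\end{description}
\end{lem}

\noindent
Proof. By (\ref{L0}), $L_0-\Delta_j$ is non-negative and its kernel is the
common kernel in 1. On $F_\mu$ the lowest eigenvalue of $L_0$ is $|\mu|^2/2$,
and it is attained only on $e^\mu$. So the kernel is $\U_j$.
If $1$ is not an eigenvalue of $w_j$, then $h_0=0$ and every vector of lowest
energy lies in the kernel.

By (\ref{comm}), conjugation by $U_\beta$ acts on the modes as
$\exp(2\pi i\xi)\in G$, which commutes with $*$.
So $U_\beta^*U_\beta$ is a scalar by Schur's lemma.
If $\beta\in(1-w_j)P$, then $\xi+h\in P$ for some $h$ fixed by $w_j$.
Then $U_\beta\exp(2\pi ih_0)$ commutes with all fields and is a scalar.
This proves 2. In the case 3 all $U_\beta$ are scalars on $V_j$.
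By (\ref{vertex}) and irreducibility, any non-zero vector of $\U_j$
generates $V_j$ under the $h_m$. $\Box$
\vskip2mm

Suppose that $w$ has eigenvalues $e^{2\pi i\sigma_k}$ with $0<\sigma_k<1$,
and let $|\alpha|^2=2$. With $\psi$ the digamma function we have,
as $y\to1$,
\[
\sum_{m\in\sigma+\Z_{\ge0}}y^m/m=-\log(1-y)+\psi(1)-\psi(\sigma)+o(1).
\]
Computing the double pole of $E^\alpha(z)E^{-\alpha}(z')$ from
(\ref{vertex}) we therefore get
\begin{equation}
U_\alpha U_{-\alpha}=(E^\alpha,E^{-\alpha})\,c_\alpha,\qquad
c_\alpha=\exp\sum_k|(\alpha,f_k)|^2\big(\psi(\sigma_k)-\psi(1)\big).
\label{calpha}
\end{equation}

We now define the correlation function
$\langle X_1(z_1)\cdots X_t(z_t)\,\varphi\rangle$ for $X_b\in V$, $z_b\in D$ and
$\varphi=\varphi_1\ot\cdots\ot\varphi_n\in V_1\ot\cdots\ot V_n$.
It is multilinear. Denote all the points $z_b$, $\la_i$ by $y_b$, and suppose
that the vector at $y_b$ lies in $F_{\mu_b}$.
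Write $\mu_b=\mu_b^0+\alpha_b$, where $\mu^0_b=0$ at the points $z_b$.
The function is zero unless $\sum\mu_b=0$. In that case it is
\begin{equation}
\prod_{b<c}\epsilon(\alpha_b,\alpha_c)(y_b-y_c)^{(\alpha_b,\alpha_c)}
(y_b-y_c)^{(\mu_b,\mu^0_c)}(y_c-y_b)^{(\alpha_c,\mu^0_b)}
\label{KN}
\end{equation}
times the rational function given by Wick's rule. The contraction of
$x(y)$ with $x'(y')$ is $(x,x')/(y-y')^2$, and that of $x(y)$ with $e^\mu$
at $y'$ is $(x,\mu)/(y-y')$, for $x,x'\in\ft$.
Thus it is the usual free field correlation function up to a phase,
and the total exponent of $y_b-y_c$ in (\ref{KN}) is $(\mu_b,\mu_c)$.
The phases are chosen so that, apart from a constant, each factor is symmetric
in $b,c$ and depends multiplicatively on $\alpha_b$ and on $\alpha_c$.
Hence the function is symmetric in the $X_b(z_b)$ and has the usual properties:
\begin{description}
\item[C1.] Its expansion in $z_1$ at $z_2$, or at $\la_i$ along $\ell_i$,
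is obtained by applying $X_1(z_1-z_2)$ to $X_2$, or $X_1(z_1-\la_i)$ to $\varphi_i$.
\item[C2.] The derivative in $z_b$ or $\la_i$ is obtained by applying $L_{-1}$
to $X_b$ or $\varphi_i$.
\item[C3.] For $X_1\in\g$ it is $O(z_1^{-2})$ at infinity, and continuation
of $z_1$ round $\la_i$ replaces $X_1$ by $g_iX_1$.
\end{description}
We write $e^\mu=e^{\mu_1}\ot\cdots\ot e^{\mu_n}$ for $\mu=(\mu_i)$.
For $\varphi=e^\mu$ the total weight of the $X_b$ must be $-\sum\mu_i$.
This gives one more property.
\begin{description}
\item[C4.] Let $\varphi=e^\mu$. If we apply an element of $\exp(2\pi i\ft_\R)$
to all $X_b$, or change the $\mu_i^0$ or the branches, then all correlation
functions are multiplied by one constant of absolute value $1$.
\end{description}

\section{Algebraic expression of theta functions}
Let $\U=\U_1\ot\cdots\ot\U_n$, and let $J(z)$ be the $\h$-valued field
with $(h,J(z))=h(z)$ for $h\in\h$.
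Take finitely many $\beta_j\in Q$ with $\sum\beta_j=0$ and points $y_j\in D$.
With integrals taken in $D$ we set
\begin{gather*}
\eta_y(z)=\sum_j\Big({\beta_j\over z-y_j}
+\int_{z_0}^{y_j}(\omega^0(z,\cdot),\beta_j)\Big),\qquad
{\cal A}_a(y)=\sum_j\int_{z_0}^{y_j}(\beta_j,v_a),\\
I(y,y')=\sum_{j,l}\int_{z_0}^{y_j}\!\int_{z_0}^{y'_l}
(\omega^0,\beta_j\ot\beta_l),\\
{\cal E}(y)=e^{I(y,y)/2}\prod_{j<l}\epsilon(\beta_j,\beta_l)
(y_j-y_l)^{(\beta_j,\beta_l)}.
\end{gather*}
Since $\sum\beta_j=0$, $\eta_y$ is the form
$\sum_j\int_{z_0}^{y_j}(\omega(z,\cdot),\beta_j)$.
Its only poles are at the $y_j$.

\begin{lem}\label{wick}
For $\varphi\in\U$ there is a unique formal power series
$\vartheta_\varphi(u|y)$ in $u_1,\dots,u_p$ such that for all $t\ge0$
\begin{multline}
\Big\langle J(z_1)\cdots J(z_t)\prod_jE^{\beta_j}(y_j)\,\varphi\Big\rangle\\
=\sum\ \prod_{\{b,b'\}}\omega(z_b,z_{b'})\prod_c
\Big(\eta_y(z_c)+\sum_av_a(z_c){\partial\over\partial u_a}\Big)
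\vartheta_\varphi(u|y)\Big|_{u=0}.
\label{Wick}
\end{multline}
The sum is over the partitions of $\{1,\dots,t\}$ into pairs $\{b,b'\}$
and single elements $c$.
\end{lem}

\noindent
Proof. Suppose that the coefficients of degree less than $t$ are found.
Subtract from the left hand side the terms which involve only these.
By C3 the difference is a form in $z_1$.
Its poles at the $z_b$ and $y_j$ cancel by C1 and the equations for $t-2$, $t-1$.
It has no pole at $\la_i$ by Lemma \ref{top}.
So the difference is a symmetric tensor in the $v_a$,
and it determines the coefficients of degree $t$. $\Box$
\vskip2mm

When there are no points $y_j$ we write $\vartheta_\varphi(u)$.

\begin{prop}\label{entire}
$\vartheta_\varphi(u)$ is entire in $u$ and holomorphic in the $\la_i$, and
\begin{equation}
\vartheta_\varphi(u|y)={\cal E}(y)\,\vartheta_\varphi(u+{\cal A}(y)).
\label{shift}
\end{equation}
\end{prop}

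\noindent
Proof. By C2 and (\ref{ope}), we differentiate the left hand side of
(\ref{Wick}) in $y_j$ by inserting $(\beta_j,J(z))$ and taking the constant
term at $z=y_j$. Apply (\ref{Wick}) for $t+1$.
The terms in which $z$ is paired with $z_c$ give the derivative of
$\eta_y(z_c)$. The constant term of $(\beta_j,\eta_y(z))$ is
$\partial\log{\cal E}/\partial y_j$.
Hence $\Psi=\vartheta_\varphi(u|y)/{\cal E}(y)$ satisfies
\begin{equation}
{\partial\Psi\over\partial y_j}
=\sum_a{\partial{\cal A}_a\over\partial y_j}{\partial\Psi\over\partial u_a}.
\label{transport}
\end{equation}
By (\ref{ope}) the coefficients of $\Psi$ are holomorphic for all $y_j\in D$.
On $y_j=y_l$, $\Psi$ is the series for one point carrying $\beta_j+\beta_l$.

Choose $\beta_a\in Q$ and $y_a'\in D$, $1\le a\le p$, with
$\det(\beta_a,v_b(y'_a))\ne0$. Then
${\cal B}(y)=\big(\sum_a\int_{y'_a}^{y_a}(\beta_a,v_b)\big)_b$ maps a
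neighbourhood of $y'$ biholomorphically onto a polydisc with centre $0$.
For an integer $N>0$ put $N\beta_a$ at $y_a$ and $-N\beta_a$ at $y_a'$.
At $y=y'$ we have $\Psi=\vartheta_\varphi$.
So by (\ref{transport}) the Taylor series at $y'$ of the holomorphic function
$\Psi(0|y)$ is $\vartheta_\varphi(N{\cal B}(y))$.
Hence $\vartheta_\varphi$ converges on $N$ times the polydisc,
locally uniformly in the $\la_i$. As $N$ is arbitrary, it is entire.

For general $\beta_j$, both $\Psi$ and $\vartheta_\varphi(u+{\cal A}(y))$
solve (\ref{transport}), and they agree when all $y_j=z_0$.
This proves (\ref{shift}). $\Box$
\vskip2mm

For $\beta\in Y$ put $U_\beta=U_{\beta_1}\ot\cdots\ot U_{\beta_n}$ and define
a fourth root of unity by
\[
\epsilon(\beta)=\prod_{j<l}\epsilon(\beta_j,\beta_l)
\exp{(\beta_j,\beta_l)\over2}\big(\log(\la_j-\la_l)-\log(\la_l-\la_j)\big).
\]

\begin{prop}\label{period}
The map $\varphi\mapsto\vartheta_\varphi$ is not zero.
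For $\beta\in Y$ there is a number $\varrho>0$, independent of $\varphi$, such that
\[
\vartheta_{U_\beta\varphi}=\varrho\,\epsilon(\beta)\,T_{[\beta]}\vartheta_\varphi .
\]
\end{prop}

\noindent
Proof. Let $\beta_i\in Q_i$. By C1 and (\ref{vertex}), the insertion of
$(y_i-\la_i)^{|\beta_i|^2/2}E^{\beta_i}(y_i)$ tends to the action of
$U_{\beta_i}$ on $\U_i$ as $y_i\to\la_i$ along $\ell_i$.

Suppose that all $\vartheta_\varphi$ vanish. By (\ref{shift}) the left hand side
of (\ref{Wick}) vanishes whenever $\sum\beta_j=0$.
Since $Q=\sum Q_i$ and the $U_{\beta_i}$ are invertible, the above limit shows
that it vanishes without this condition.
By C1 and the irreducibility of the $V_i$ we get $\langle\varphi\rangle=0$
on all of $V_1\ot\cdots\ot V_n$. But $g_1\cdots g_n=1$, so this space contains an
$e^\mu$ with $\sum\mu_i=0$. This contradicts (\ref{KN}).

Now let $\beta\in Y$, $\gamma=[\beta]$, $m=m(\gamma)$, and let $y_i\to\la_i$
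in (\ref{Wick}). Then ${\cal A}(y)\to\gamma$, and $\eta_y\to\sum m_av_a$
by (\ref{Bperiod}). So (\ref{shift}) gives
\[
\vartheta_{U_\beta\varphi}(u)=c\,e^{m\cdot u}\vartheta_\varphi(u+\gamma),\qquad
c=\lim{\cal E}(y)\prod_i(y_i-\la_i)^{|\beta_i|^2/2}.
\]
The limit exists and is not zero, because some $\vartheta_\varphi\ne0$ and
$U_\beta$ is invertible. It remains to find the argument of
$ce^{-m\cdot\gamma/2}$. Integrating $\eta_\la=\sum m_av_a$ along the arcs we get
\[
m\cdot\gamma=\lim\Big(\sum_{j,l}(\beta_j,\beta_l)\log(y_j-\la_l)+I(y,\la)\Big).
\]
Therefore
\[
ce^{-m\cdot\gamma/2}=\epsilon(\beta)\lim\exp\Big(-{1\over2}\sum_{j,l}
\int_{z_0}^{y_j}\!\int_{y_l}^{\la_l}(\omega^0,\beta_j\ot\beta_l)\Big).
\]
The terms with $j\ne l$ tend to $0$.
Let $K_j$ be the kernel (\ref{K}) with $(z-\la_j)^{\sigma_{kj}}$ in place of $s_k$.
Near $(\la_j,\la_j)$ the form $\omega-K_j$ is holomorphic in both variables,
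hence integrable.
The form $(K_j-\Omega/(z-z')^2,\beta_j\ot\beta_j)dzdz'$ is real on the
straight end of $\ell_j$.
So the imaginary parts of the terms with $j=l$ also tend to $0$. $\Box$
\vskip2mm

We put $\Theta_\varphi={\cal D}\vartheta_\varphi$ and
$\Theta_\mu=\Theta_{e^\mu}$.

\begin{prop}\label{char}
All $\Theta_\varphi$ lie in ${\cal T}_\chi$, where $\chi$ is the
$\Gamma$-invariant characteristic
\begin{equation}
\chi([\beta])=\epsilon(\beta)^{-1}U_\beta/|U_\beta|,\qquad\beta_i\in(1-w_i)P.
\label{chi}
\end{equation}
The norm $\|\Theta_\varphi\|$ does not depend on the symplectic basis.
\end{prop}

\noindent
Proof. By Proposition \ref{period} and Lemma \ref{top} there is a map
$\chi:H\to\C^*$ with $T_\gamma\vartheta_\varphi=\chi(\gamma)\vartheta_\varphi$
for all $\varphi$. It is determined by the condition that
$\vartheta_\varphi(u+\gamma/2)/\vartheta_\varphi(u-\gamma/2)$ is $\chi(\gamma)$
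times the exponential of a homogeneous linear function of $u$.

Regard $u$ as a point of the dual of the space of holomorphic forms.
A change of symplectic basis adds to $\omega$ a symmetric tensor in the $v_a$.
By (\ref{Wick}) it multiplies $\vartheta_\varphi$ by the exponential of a
quadratic form. Hence $\chi$ does not depend on the basis.

Apply $w_j$ to all tensor factors in (\ref{Wick}), with $\varphi=e^\mu$
and no points $y$.
By C4 the series for the bases $\{A_a,B_a\}$ and $\{w_jA_a,w_jB_a\}$ are
proportional as series in the respective coordinates $u_a$.
So $\chi$ is $\Gamma$-invariant.
Then $\log|\chi|$ is a $\Gamma$-invariant linear function on $H_\R$.
It is zero, since $\Gamma$ fixes no non-zero vector of $\h$.
Now Proposition \ref{period} gives (\ref{chi}).

The integrands in (\ref{norm}) for $\vartheta_\varphi$ in two bases are
$H$-periodic, and their ratio is the exponential of a real quadratic form.
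So they are equal. Finally $|\det A|^2\det(-\re\tau)$ does not depend on the
basis, being a constant times the Gram determinant of the $\eta_{kj}$. $\Box$

\begin{prop}\label{heat}
$\displaystyle\partial_i\Theta_\varphi={1\over2}\sum_{a,b}\partial_i\tau_{ab}
{\partial^2\Theta_\varphi\over\partial u_a\partial u_b}$.
\end{prop}

\noindent
Proof. The field of the conformal vector is the constant term of
${1\over2}(J(z'),J(z))$ at $z'=z$.
By C1 and C2, we apply $\partial_i$ to
$\langle J(z_1)\cdots J(z_t)\varphi\rangle$ by inserting this field and taking
the residue at $\la_i$. Use (\ref{Wick}) for $t+2$ and
Proposition \ref{variation}.
The terms in which $z$, $z'$ are paired with $z_b$, $z_{b'}$ give
$\partial_i\omega(z_b,z_{b'})$.
Those in which one is paired with $z_c$ and the other is single give
$\partial_iv_a(z_c)$.
In the remaining terms $z$ and $z'$ are both single or are paired together.
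They give
\[
\partial_i\vartheta_\varphi={1\over2}\sum_{a,b}\partial_i\tau_{ab}
{\partial^2\vartheta_\varphi\over\partial u_a\partial u_b}
-(\partial_i\log{\cal D})\,\vartheta_\varphi .\qquad\Box
\]

\section{Thomae formula}

\begin{theo}\label{Thomae}
Assume (\ref{assume}), and let $\chi$ be the characteristic (\ref{chi}).
There are theta functions $\theta_\mu\in{\cal T}_\chi$, $\mu\in\Pi$, with the
following properties.
\begin{description}
\item[1.] They satisfy the heat equation of Proposition \ref{heat}.
In particular their coefficients in the basis $\theta[e_1],\dots,\theta[e_d]$ of
Lemma \ref{theta} do not depend on the $\la_i$.
\item[2.] Every $\theta\in{\cal T}_\chi$ equals
$\sum_\mu\langle\theta,\theta_\mu\rangle\theta_\mu$.
\item[3.] If $\sum\mu_i\ne0$, then $\theta_\mu(0)=0$. If $\sum\mu_i=0$, then
\[
\theta_\mu(0)=\kappa\,(\det A)^{1/2}
\prod_{i<j}(\la_i-\la_j)^{(\mu_i,\mu_j)+\nu_{ij}/2},
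\]
where $\kappa>0$ is given by
\begin{equation}
\kappa^4={d^2\over\det Q}\prod_{i=1}^n{\sqrt{\det Q_i}\over|\Pi_i|}.
\label{kappa}
\end{equation}
\item[4.] Up to a constant of absolute value $1$, $\theta_\mu$ is
$\kappa{\cal D}\vartheta_{e^\mu}$. Thus all its derivatives at $0$ are given by
(\ref{KN}) and (\ref{Wick}).
\end{description}
\end{theo}

\noindent
Proof. Put
\[
S=\sum_{\mu\in\Pi}\|\Theta_\mu\|^2>0.
\]
In a normal basis let $c_\mu(m)$ be the Fourier coefficients of $\Theta_\mu$.
By Proposition \ref{heat} they do not depend on the $\la_i$.
So $S$ is locally constant by Lemma \ref{theta}.
By Proposition \ref{char} and C4 it depends only on $g_1,\dots,g_n$.

Let $\Phi:\U\to{\cal T}_\chi$ be the map $\varphi\mapsto\Theta_\varphi$.
For $\beta\in Y$ let $\hat U_\beta$ be the positive multiple of $U_\beta$
which is unitary. By Proposition \ref{period},
$\Phi\hat U_\beta$ is a positive multiple of $\epsilon(\beta)T_{[\beta]}\Phi$.
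The two maps have the same Hilbert--Schmidt norm, so
\begin{equation}
\Phi\hat U_\beta=\epsilon(\beta)T_{[\beta]}\Phi .
\label{inter}
\end{equation}
Hence $\Phi\Phi^*$ commutes with all $T_\gamma$, $\gamma\in H^*$.
By Schur's lemma it is the scalar $S/d$.
Define $\kappa=(d/S)^{1/2}$. Then the $\kappa\Theta_\mu$ satisfy 1 and 2.
We have $\Theta_\mu(0)={\cal D}\langle e^\mu\rangle$.
So by (\ref{KN}) they satisfy 3 after multiplication by constants of absolute
value $1$. The value (\ref{kappa}) is proved in the next section. $\Box$
\vskip2mm

By 2 and 3 we have in particular
\[
\sum_{b=1}^d|\theta[e_b](0)|^2=\kappa^2|\det A|
\sum_{\mu\in\Pi,\ \sum\mu_i=0}\ \prod_{i<j}
|\la_i-\la_j|^{2(\mu_i,\mu_j)+\nu_{ij}}.
\]
Since $\h$ is orthogonal to $\ft$, 4 shows that the first derivatives of
$\theta_\mu$ vanish at $0$ when $\sum\mu_i=0$.
This extends Corollary 1 of \cite{N}.

The result is simplest when $w\in W$ satisfies $(1-w)P=Q$,
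or equivalently $\det(1-w)=\det Q$. Coxeter elements have this property.
Let $N$ be the order of $w$ and consider the curve
\begin{equation}
s^N=\prod_{i=1}^n(z-\la_i)^{n_i},\qquad
(n_i,N)=1,\qquad\sum n_i\equiv0\bmod N,
\label{cyclic}
\end{equation}
with $w_i=w^{n_i}$. Changing one $n_i$ modulo $N$, we may suppose $\sum n_i=0$.
Lift $w$ to $g\in G$ and choose $\ft$ with $g\in\exp(2\pi i\ft_\R)$.
Put $g_i=g^{n_i}\zeta_i$, where the $\zeta_i$ lie in the centre of $G$ and
$\prod\zeta_i=1$. Then $d=1$, and each $\Pi_i$ consists of one vector $\mu_i$.
We use a symplectic basis of $H$.

\begin{cor}\label{principal}
In this situation the characteristic $e=\chi$ is determined by
\begin{equation}
\arg\chi\big(\alpha\ot(\ell_j-\ell_l)\big)
=\pi+\arg(\mu_j,E^\alpha)-\arg(\mu_l,E^\alpha)
\label{arg}
\end{equation}
for roots $\alpha$ and $j\ne l$.
Every $w$-invariant characteristic arises from some $(\zeta_i)$.
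If $\sum\mu_i\ne0$, then $\theta[e](0)=0$. Otherwise
\[
\theta[e](0)^2=\varepsilon\,(\det Q)^{(n-2)/4}\det A
\prod_{i<j}(\la_i-\la_j)^{2(\mu_i,\mu_j)+\nu_{ij}},
\]
where $\varepsilon$ is a constant of absolute value $1$.
\end{cor}

\noindent
Proof. The last two statements are Theorem \ref{Thomae} with $d=|\Pi|=1$.
On $\U_j$ the scalar $U_\alpha$ is the eigenvalue of $E^\alpha_0$ on $e^{\mu_j}$,
which is $(\mu_j,E^\alpha)$.
For $\beta_j=\alpha=-\beta_l$, with the other $\beta_i$ zero, we have
$\epsilon(\beta)=-\epsilon(\alpha,-\alpha)=-(E^\alpha,E^{-\alpha})$.
Also $E^{-\alpha}/(E^\alpha,E^{-\alpha})$ is a positive multiple of
$(E^\alpha)^*$. So (\ref{chi}) gives (\ref{arg}). These cycles generate $H$.

Suppose that two choices with $\zeta_1=1$ give vectors $\mu_j$, $\mu_j'$ and the
same $\chi$. Then $(\mu_j,E^\alpha)$ and $(\mu'_j,E^\alpha)$ have the same
argument by (\ref{arg}) and the same absolute value by (\ref{calpha}).
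So $\mu_j-\mu_j'$ lies in $\h$. It is fixed by $w$, hence zero.
We thus obtain $(\det Q)^{n-2}$ different invariant characteristics.
As $H_\R\simeq\h_\R^{n-2}$, their total number is
$|H/(1-w)H|=\det(1-w)^{n-2}$, which is the same. $\Box$

\section{Value of the constant $\kappa$}
To complete the proof of Theorem \ref{Thomae} we must show that
\begin{equation}
S^2=|\Pi|\det Q\,\prod_i(\det Q_i)^{-1/2}.
\label{S}
\end{equation}
By (\ref{inter}) and Lemma \ref{theta}, in a normal basis the function
$\sum_\mu|c_\mu(m)|^2$ is invariant under translation by $M$. Hence
\begin{equation}
S=\sum_\mu|c_\mu(m)|^2\quad\hbox{whenever the right hand side is not zero.}
\label{fourier}
\end{equation}
We mark the objects attached to $(g_1^{-1},\dots,g_n^{-1})$ by a prime,
and those attached to the $2n$ elements
$(g_1,\dots,g_n,g_1^{-1},\dots,g_n^{-1})$ by a tilde. Thus $\Pi'=-\Pi$.
We compute $\tilde S$ by two degenerations.
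The first is the one used by Thomae for $N=2$.
Equation (\ref{S}) follows from the next three lemmas.

We shall use the following remark twice.
Suppose that some of the $\tilde v_a$ converge to forms of which every
non-trivial combination has a simple pole.
Then the least eigenvalue of the corresponding block of $-\re\tilde\tau$ tends
to infinity. This follows from Fatou's lemma, since $-\re\tilde\tau$ is a
constant times the Gram matrix of the $\tilde v_a$.

\begin{lem}
$S'=S$.
\end{lem}

\noindent
Proof. Take $\la_i'=\bar\la_i$, $f_k'=\bar f_k$, $A_a'=\bar A_a$, $B_a'=-\bar B_a$.
Then $\tau'=\bar\tau$, $|{\cal D}'|=|{\cal D}|$ and
$v_a'(\bar z)=-\overline{v_a(z)}$.
The antilinear automorphism $X\mapsto-X^*$ of $\g$ extends to $V$,
and it sends $F_\alpha$ to $F_{-\alpha}$.
By (\ref{KN}), up to a phase independent of $t$, the complex conjugate of
$\langle J(z_1)\cdots J(z_t)e^\mu\rangle$ is
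$(-1)^t\langle J(\bar z_1)\cdots J(\bar z_t)e^{-\mu}\rangle'$.
So $|\Theta'_{-\mu}(\bar u)|=|\Theta_\mu(u)|$ by (\ref{Wick}). $\Box$

\begin{lem}
$\tilde S=|\Pi|(\det Q)^{1/2}\prod_i(\det Q_i)^{-1/2}$.
\end{lem}

\noindent
Proof. Let $\la_i'\to\la_i$, and let $o_i$ be a fixed small circle round both
points. Put $I_k=\{i\mid\sigma_{ki}\ne0\}$.
Then $\tilde p=\sum(|I_k|-1)$ is the rank of $Y$.
Let $\xi_a=(\xi_{ai})_i$ be the basis of $Y\ot\R$ dual to a basis of $Y$,
and put $\tilde A_a=\sum_i\xi_{ai}\ot o_i$.
These cycles have zero mutual intersections.
The intersection of $\tilde A_a$ with $[\beta,\beta']\in\tilde H^*$ is
$\pm(\xi_a,\beta+\beta')$, and $\beta+\beta'$ runs over $Y$.
So the $\tilde A_a$ belong to a normal basis.

Up to a phase, $\tilde s_k$ tends to $\prod_{i\in I_k}(z-\la_i)$.
The limits of the $\tilde\eta_{kj}$ have simple poles.
Their vectors of residues lie in
\[
Y\ot\C=\bigoplus_kf_k\ot\{x\in\C^{I_k}\mid\textstyle\sum x_i=0\},
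\]
and $\lim\tilde A$ is the matrix of their coordinates in the basis of $Y$.
By Vandermonde's formula
\[
\lim|\det\tilde A|=(\det Y)^{-1/2}\prod_k\Big(|I_k|^{1/2}
\prod_{i<j,\ i,j\in I_k}|\la_i-\la_j|^{-1}\Big).
\]
The lattice $Y$ is the kernel of the surjection $\bigoplus Q_i\to Q$.
The composite of this map with its adjoint has the eigenvalues $|I_k|$ on $\h$.
Hence $\det Y=\prod_i\det Q_i\prod_k|I_k|/\det Q$.

In $|\tilde\Theta_{\mu\mu'}(0)|^2$ the exponent of $|\la_i-\la_i'|$ is
$2(\mu_i,\mu_i')+4\Delta_i=|\mu_i+\mu_i'|^2$.
So only the $|\Pi|$ terms with $\mu'=-\mu$ have a non-zero limit.
In these the limiting exponent of $|\la_i-\la_j|$ is the number of $k$ with
$i,j\in I_k$, and it cancels against $\det\tilde A$.
Thus $\sum|\tilde\Theta_{\mu\mu'}(0)|^2$ tends to the asserted value.
By the remark above $\tilde\Theta_{\mu\mu'}(0)\to\tilde c_{\mu\mu'}(0)$,
and (\ref{fourier}) applies. $\Box$

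\begin{lem}
$\tilde S=(\det Q)^{-1/2}SS'$.
\end{lem}

\noindent
Proof. Put the second group of points at $R+\la_i'$ and let $R\to\infty$.
Then $\tilde s_k(z)=s_k(z)s'_k(z-R)$.
We speak of the first region when $z$ is bounded,
and of the second when $z-R$ is bounded.
Represent normal bases for the two groups by compact cycles in these regions.
Add the $r$ cycles $A^0_a=\xi_a\ot o$, where $\{\xi_a\}$ is a basis of $P$ and
$o$ is a fixed large circle round the first group and its cycles.
Complete them by cycles $B^0_a$ to a symplectic basis.
The intersection of $A_a^0$ with $[\beta,\beta']$ is $\pm(\xi_a,\sum\beta_i)$.
By (\ref{assume}) these vectors fill $\Z^r$, and they vanish exactly for
$(\beta,\beta')\in Y\times Y'$. So the basis is normal.

Consider the forms $f_kq(z)dz/\tilde s_k$, where $q$ is one of
\[
z^{j-1}(z-R)^{d_k'}\ (j<d_k),\quad
z^{d_k}(z-R)^{j-1}\ (j<d_k'),\quad
Rz^{d_k-1}(z-R)^{d_k'-1}.
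\]
Their matrix in the basis $\tilde\eta_{kj}$ is block triangular, and its
determinant has absolute value $\prod_kR^{d_kd_k'}$.
This is asymptotic to the product of those factors of $|\tilde{\cal D}|^2$
which join the two groups.
Up to phases, the forms of the first kind tend to the $\eta_{kj}$ in the first
region and to $0$ in the second. The second kind behaves symmetrically.
The third kind converges in both regions, and its limit in the first is
$f_kz^{d_k-1}dz/s_k$, with a simple pole at infinity.
So the matrix of $A$ periods has a block triangular limit with diagonal blocks
$A$, $A'$ and $((\xi_a,f_k))$. Therefore
\[
|\tilde{\cal D}|^2\to(\det Q)^{-1/2}|{\cal D}|^2|{\cal D}'|^2.
\]

It also follows that all normalized forms converge.
Those dual to $A_a$ and $A_a'$ tend to $v_a$ and $v_a'$ in their own region,
and to $0$ in the other.
Hence the corresponding block of $\tilde\tau$ tends to $\tau\oplus\tau'$,
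and the entries with one index of type $0$ are bounded.
The remark above applies to the remaining block.
So $\tilde\Theta_{\mu\mu'}(u^0,u,u')$ converges locally uniformly to the part
of its Fourier series with $m^0=0$, formed with $\tau\oplus\tau'$.
This limit does not depend on $u^0$.

For $z'$ in the first region we may compute $\tilde\omega$ from (\ref{K}) and
(\ref{omega}) with $\tilde s_k(z)(z-R)^{-d_k'}$ in place of $\tilde s_k$,
since this kernel has the same singular part in $z$.
It tends to $K$ in the first region and to $0$ in the second.
With the symmetric statement we see that $\tilde\omega$ tends to $\omega$,
$\omega'$ or $0$, according to the regions of its arguments.

Finally consider a term of a correlation function in which the vectors in the
first region have total weight $\alpha$.
The factors of (\ref{KN}) joining the two regions are $O(R^{-|\alpha|^2})$,
and the contractions joining them tend to $0$.
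For $\alpha=0$ the product of these factors tends to a phase depending only on
$\mu$, $\mu'$. So the correlation functions factorize in the limit.
Now (\ref{Wick}) shows that, up to a phase,
\[
\lim\tilde\Theta_{\mu\mu'}=(\det Q)^{-1/4}\Theta_\mu(u)\Theta'_{\mu'}(u').
\]
Comparing Fourier coefficients and using (\ref{fourier}) we obtain the lemma.
$\Box$

\section{Characterization of root lattices}
In this section $Q$ is an arbitrary lattice in a Euclidean space $\h_\R$,
$P$ is its dual, and $w$ is an isometry of $Q$ with
\begin{equation}
(1-w)P=Q.
\label{prin}
\end{equation}
Then $Q$ is even, because $|(1-w)\xi|^2=2(\xi,(1-w)\xi)$.
The Prym varieties of the curves (\ref{cyclic}) are defined as in section 1,
and (\ref{prin}) is the condition which makes them principally polarized.
Let $wf_k=e^{2\pi i\sigma_k}f_k$ with $0<\sigma_k<1$. For $0<x<1$ put
\[
F_k(x)={}_2F_1(\sigma_k,1-\sigma_k;1;x),\qquad
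q_k=\exp\Big(-{\pi\over\sin\pi\sigma_k}{F_k(1-x)\over F_k(x)}\Big).
\]

\begin{theo}\label{converse}
Under (\ref{prin}) the following are equivalent.
\begin{description}
\item[1.] $Q$ is a root lattice and $w$ lies in its Weyl group.
\item[2.] For every family (\ref{cyclic}) and every $w$-invariant
characteristic $e$, $\theta[e](0)^2/\det A$ is a constant times a product of
powers of the $\la_i-\la_j$.
\item[3.] For $0<x<1$ we have
\begin{equation}
\sum_{\beta\in Q}\prod_{k=1}^rq_k^{|(\beta,f_k)|^2/2}=\prod_{k=1}^rF_k(x)^{1/2}.
\label{Raman}
\end{equation}
\end{description}
\end{theo}

\noindent
Proof. Corollary \ref{principal} shows that 1 implies 2.

Assume 2. Take $(n_i)=(1,-1,1,-1)$ and real $\la_1<\dots<\la_4$, projectively
equivalent to $0,x,1,\infty$. Then $p=r$.
A symplectic basis of $H$ is given by a circle round $\la_1,\la_2$ with
coefficients in a basis of $P$, and the suitably oriented interval
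$[\la_2,\la_3]$ with coefficients in the dual basis of $Q$.
Both halves span $w$-stable sublattices, so $e=0$ is invariant.
By Euler's integral, with $b_k=(\la_3-\la_1)^{-\sigma_k}(\la_4-\la_2)^{\sigma_k-1}$,
\[
\Big|{1\over2\pi i}\oint{dz\over s_k}\Big|=b_kF_k(x),\qquad
\Big|\int_{\la_2}^{\la_3}{dz\over s_k}\Big|
={\pi b_k\over\sin\pi\sigma_k}F_k(1-x).
\]
The ratio of the two integrals is real by reflection in the real axis,
and $\re\tau<0$. So $\theta[0](0)$ is the left hand side of (\ref{Raman}),
and $\det A$ is a constant times $\prod b_kF_k(x)$.

Let $\phi(x)$ be the left hand side of (\ref{Raman}) divided by the right.
The connection formula for ${}_2F_1$ gives
\[
q_k=x\,e^{\psi(\sigma_k)+\psi(1-\sigma_k)-2\psi(1)}(1+O(x)).
\]
A real vector has components of equal length in conjugate eigenspaces of $w$.
Hence, with $c_\alpha$ as in (\ref{calpha}) and
$\Delta={1\over4}\sum\sigma_k(1-\sigma_k)$,
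\begin{equation}
\phi(x)=1+\Big(\sum_{|\alpha|^2=2}c_\alpha-2\Delta\Big)x+O(x^2).
\label{phi}
\end{equation}
By (\ref{prin}) we have $\det Q=\prod2\sin\pi\sigma_k$.
Poisson summation followed by the substitution $\beta=(1-w)\xi$, $\xi\in P$,
gives $\phi(1-x)=\phi(x)$. So $\phi$ tends to $1$ at both ends of $(0,1)$.
By 2, as a function of $\la_2$ the positive function $\phi$ is a constant times
real powers of $\la_2-\la_1$, $\la_3-\la_2$ and $\la_4-\la_2$.
The two limits force all three exponents to vanish. This proves 3.

Assume 3. Then $\sum c_\alpha=2\Delta$ by (\ref{phi}).
Let $V$ be the vertex algebra of $Q$. Its weight one space $\g$ is a reductive
Lie algebra with Cartan subalgebra $\h$, whose roots are the $\alpha\in Q$ with
$|\alpha|^2=2$. Lift $w$ to an automorphism $g$ of $V$ of finite order,
and take an irreducible $g$-twisted module \cite{L,BK}.
By (\ref{comm}) and (\ref{prin}) all $U_\beta$ are scalars.
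So the module is the Fock space of the $h_m$. It has a positive Hermitian form
with $h_m^*=h_{-m}$ for $h\in\h_\R$, and a unit highest vector $\varphi$ with
$L_0\varphi=\Delta\varphi$. Define
\[
\mu=\sum_{|\alpha|^2=2}{U_{-\alpha}\over(E^\alpha,E^{-\alpha})}E^\alpha\in\g .
\]
By (\ref{vertex}) and (\ref{calpha}) we have $(\mu,\mu)=\sum c_\alpha$ and
\[
\mu(z)=z^{-1}\sum_\alpha c_\alpha
\exp\Big(\sum_{m>0}{\alpha_{-m}\over m}z^m\Big)
\exp\Big(-\sum_{m>0}{\alpha_m\over m}z^{-m}\Big).
\]
Since $c_{w\alpha}=c_{-\alpha}=c_\alpha$, we get $g\mu=\mu$ and
$\mu_m^*=\mu_{-m}$. Also $\mu_0\varphi=\sum c_\alpha\,\varphi$. Therefore
\[
\|(L_{-1}-\mu_{-1})\varphi\|^2=2\Delta-2\sum c_\alpha+\sum c_\alpha=0.
\]
For $X\in\g$ put $G_X(z)=X(z)\varphi-(\mu,X)z^{-1}\varphi$.
The commutation relations now give
\begin{equation}
(L_{-1}-\mu_{-1})G_X(z)=\partial_zG_X(z)-z^{-1}G_{[\mu,X]}(z).
\label{ode}
\end{equation}
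Let $X\ne0$ satisfy $gX=e^{2\pi is}X$ and $[\mu,X]=bX$.
The exponents of $z$ in $G_X$ lie in $s+\Z$.
Moreover $G_X\ne0$: if $(X',X)\neq0$, then
$X'_mX_{-m}\varphi=([X',X]_0+m(X',X))\varphi$ is not zero for large $m\in s+\Z$.
Comparing lowest terms in (\ref{ode}), we see that the lowest exponent of
$G_X$ is $b$. So $e^{2\pi is}=e^{2\pi ib}$.

Every joint generalized eigenspace of $g$ and ${\rm ad}\,\mu$ contains such
an $X$. Hence $g$ acts on $\g$ as the exponential of $2\pi i$ times the
semisimple part of ${\rm ad}\,\mu$.
It is an inner automorphism preserving $\h$, so $w$ is a product of reflections
in roots. Then $Q=(1-w)P$ is spanned by roots. $\Box$
\vskip2mm

For example, the Leech lattice has an isometry with $w^2-w+1=0$.
It satisfies (\ref{prin}), but it has no Thomae formula.

\section{Examples}
In this section $\varepsilon$ denotes constants of absolute value $1$.

\subsection{Type $A_{N-1}$}
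Let $G=SU(N)$, let $w$ be the cyclic permutation, and take $n=Nm$,
$n_i\equiv1$. Since $P=\Z^N/\Z(1,\dots,1)$, we have $H=H_1(C,\Z)$,
and $p$ is the genus of $C$.
Up to phases of the columns, $A=A_0/(2\pi\sqrt N)$.
The $N$ lifts $g\zeta$ of $w$ correspond to the $N$ cyclic shifts of $\rho/N$.
So
\[
(\mu_i,\mu_j)=q(k_i,k_j),\qquad\nu_{ij}={(N-1)(2N-1)\over6N}.
\]
We have $\sum\mu_i=0$ exactly when each shift occurs $m$ times.
Thus Corollary \ref{principal} gives the right hand sides of (\ref{BRN}) as the
non-zero theta constants with invariant characteristic, and
\[
|C_\Lambda|^{1/N}=(2\pi)^{-p}N^{-(N-2)(Nm-2)/4}.
\]

More generally, let an abelian covering group $\Gamma$ of order $N$ act by the
regular representation, and let $w_i$ have order $N_i$.
Let $g_i$ be a scalar multiple of the permutation matrix with
$g_i^{N_i}=(-1)^{N_i-1}$.
Then (\ref{assume}) holds and $H=H_1(C,\Z)$.
The only element of $\Pi_i$ has the eigenvalues $l/N_i$,
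$l=-(N_i-1)/2,\dots,(N_i-1)/2$, each $N/N_i$ times.
Theorem \ref{Thomae} is then a Thomae formula for the coverings
considered in \cite{KZ}.

\subsection{Type $D_4$}
Let $w(x_1,x_2,x_3,x_4)=(x_2,-x_1,x_4,-x_3)$, and consider the $\Z_4$ curve
$s^4=\prod_{i=1}^{4m}(z-\la_i)$.
The Prym variety has dimension $8m-4$, and $\nu_{ij}=5/4$.
There are four possible vectors $\mu_i$, of square length $3/8$.
The difference of two of them is a weight outside the root lattice.
Its square length is odd and at most $3/2$, hence $1$.
So the four vectors have scalar products $-1/8$ and sum zero.
The non-zero theta constants belong to the partitions of the branch points
into four classes of $m$ points. With $k_i$ the class of $\la_i$,
\[
\theta[e](0)^2=\varepsilon\,2^{2m-1}\det A\prod_{i<j}(\la_i-\la_j)
\prod_{i<j,\ k_i=k_j}(\la_i-\la_j).
\]

\subsection{Type $E_8$}
Let $w$ be a Coxeter element, so that $N=30$.
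Its eigenvalues are the primitive $30$-th roots of unity.
The Prym variety of (\ref{cyclic}) has dimension $4(n-2)$, and it has exactly
one invariant characteristic $e$.
By Kostant's theorem \cite{Kos} we may take $g=\exp(2\pi i\rho/30)$,
with $\rho$ the Weyl vector of $\ft$.
Then $\mu_i=\rho_{n_i}/30$, where $\rho_a$ is the vector of square length $620$
congruent to $a\rho$ modulo $30E_8$.
In the usual coordinates $\rho_{-a}=-\rho_a$ and
\begin{align*}
\rho_1&=(0,1,2,3,4,5,6,23),\\
\rho_7&=(15,-8,-1,6,13,-10,-3,-4),\\
\rho_{11}&=(15,-4,7,-12,-1,10,-9,-2),\\
\rho_{13}&=(0,-17,-4,9,-8,5,-12,-1).
\end{align*}
For $n_j/n_i\equiv1,7,11,13$ we find
\[
900(\mu_i,\mu_j)=620,-100,-80,-100,\qquad
900\nu_{ij}=2360,2000,1960,2000.
\]
A change of sign of $n_j$ replaces $\nu_{ij}$ by $4-\nu_{ij}$.
The four vectors above are linearly independent.
Hence $\theta[e](0)\ne0$ if and only if each residue $a$ occurs among the $n_i$
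as often as $-a$. In that case
\[
\theta[e](0)^2=\varepsilon\det A
\prod_{i<j,\ n_i\equiv n_j}(\la_i-\la_j)^4
\prod_{i<j,\ n_i\not\equiv\pm n_j}(\la_i-\la_j)^2 .
\]

\subsection{Four branch points}
The lattices $A_1$, $A_2$, $D_4$, $E_8$ have Weyl group elements satisfying
(\ref{prin}) whose only eigenvalues are $e^{\pm2\pi i/N}$, with $N=2,3,4,6$
respectively. For these all $q_k$ are equal.
Then (\ref{Raman}) is Jacobi's identity $\theta_3^2={}_2F_1({1\over2},{1\over2};1;x)$
and its known analogues in Ramanujan's theories of signature $3$, $4$, $6$
\cite{BB,BBG}. Theorem \ref{converse} gives such an identity for the Coxeter
element of every simply laced root system.

\section{Concluding Remarks}
We have extended the Thomae formula from $A_{N-1}$ to all simply laced root
systems. For principally polarized Prym varieties of the cyclic coverings
(\ref{cyclic}) we have shown that no other lattice has such a formula.

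We have not determined the phases $\varepsilon$, which depend on the
eigenvectors $f_k$, the branches and the symplectic basis.
When $d>1$ the $\theta_\mu$ are given by their Taylor series,
and we have not written their coefficients in the basis $\theta[e_b]$
in closed form. Theorem \ref{converse} is proved for principal polarizations only.

\end{document}
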